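\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\bm{\mathcal A}}
\newcommand{\cL}{\mathcal L}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\G}{{\bf G}}

\begin{document}

\title[The evolution operator of coupled Kolmogorov systems]{A short construction of the evolution operator for coupled systems of Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addona, Angiuli, Lorenzi and Tessitore proved that a parabolic system with scalar principal part and unbounded coefficients, coupled up to the first order, generates an evolution operator in $C_b(\Rd;\Rm)$ under either of two sets of assumptions. We give a short proof which covers both at once. One comparison principle on balls yields uniqueness and shows that the Dirichlet approximations form a Cauchy sequence up to the initial time. The same principle gives the domination by a scalar evolution operator, the continuity properties and the absolute continuity of the kernels. We quote only classical results on a single equation with bounded coefficients.
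\end{abstract}

\maketitle

\section{Introduction}

A scalar parabolic equation with unbounded coefficients is well posed in $C_b(\Rd)$ when its potential is bounded from above and a Lyapunov function exists (see \cite{MPW,KLL}). The usual construction exhausts $\Rd$ by balls and exploits positivity, a tool which is lost for general systems.

This paper concerns the operators
\begin{equation}\label{op}
\bA\vv=\sum_{i,j=1}^dQ_{ij}D_{ij}\vv+\sum_{j=1}^dB_jD_j\vv+C\vv .
\end{equation}
The coefficients are defined in $I\times\Rd$, where $I$ is $\R$ or an open right half-line, and may be unbounded. The $Q_{ij}$ are scalars, while $B_j$ and $C$ are $m\times m$ matrices. Given $s\in I$ and $\f\in C_b(\Rd;\Rm)$, consider the problem
\begin{equation}\label{cp}
\begin{cases}
D_t\uu=\bA\uu &\text{in }(s,+\infty)\times\Rd,\\
\uu(s,\cdot)=\f &\text{in }\Rd.
\end{cases}
\end{equation}
A \emph{locally in time bounded classical solution} is a solution which is of class $C^{1,2}$ for $t>s$, and is continuous and bounded in $[s,T]\times\Rd$ for each $T>s$.

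Weakly coupled systems were studied in \cite{DL}. For \eqref{op}, the main theorem of Addona, Angiuli, Lorenzi and Tessitore \cite[Thms.~2.6 and 2.7]{AALT} states that \eqref{cp} has exactly one such solution, under either of two sets of assumptions. It therefore defines an evolution operator $\G(t,s)$.

The proof in \cite{AALT} treats uniqueness separately in the two cases, in the first by a constrained maximization with Lagrange multipliers, following Kresin and Maz'ya \cite{KM}. Existence is obtained from a subsequence of Dirichlet approximations which converges for $t>s$. The initial condition must then be recovered. This takes a cut-off argument, the variation-of-constants formula and an interior gradient estimate of order $(t-s)^{-1/2}$, itself proved by an iteration. The absolute continuity of the kernels uses, in addition, a generalized Gronwall lemma and two transfinite inductions. The later works we know follow the same route: \cite{ALP} repeats the Lagrange multiplier argument, while \cite{AAL,AL} repeat the recovery of the initial condition for related systems and refer to \cite{AALT} for the kernels.

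We prove the theorem at full strength without these ingredients. In Section~\ref{s2}, completing a square with a free drift $\beta$ gives a comparison principle for $|\uu|^2$. The two sets of assumptions correspond to two choices of $\beta$. The main point is to keep track of the boundary values. A solution in the ball $\{|x|<R\}$ satisfies
\[
|\vv(t,x)|\le e^{k(t-s)}\sup_{|y|\le R}|\vv(s,y)|+\omega_R(x)\sup_{[s,T]\times\{|y|=R\}}|\vv|,\qquad t\in[s,T],
\]
where $\omega_R\to0$ locally uniformly as $R\to+\infty$. Applied to the difference of two approximations, this estimate shows that they form a Cauchy sequence on the compact subsets of $[s,+\infty)\times\Rd$. The initial time is included, so the initial condition needs no further argument.

In Section~\ref{s3} we deduce the continuity and representation properties \cite[Prop.~3.1, Thm.~3.2, Cor.~3.3]{AALT}, using the third choice $\beta=0$. Section~\ref{s4} recovers the sufficient condition for compactness. The Appendix states the three classical scalar results that we use, and derives from them the two local facts needed for systems. No result of \cite{AALT} enters the proofs. We do not revisit the other topics of that paper, namely the characterizations of compactness, the weighted gradient estimate and its applications.

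Several ideas are borrowed. The algebraic condition in Hypotheses~\ref{hA}(i) originates in \cite{KM}. Absorbing the first-order coupling in the equation for $|\uu|^2$ by Young's inequality is the method of \cite[Thm.~2.7]{AALT} and \cite{ALP}, where the drift is fixed. The function $\omega_R^2$ is the analytic form of the bound on exit probabilities in Khasminskii's test for non-explosion \cite[Ch.~3]{Kh}. A similar tail bound appears in \cite[Sect.~2]{AAL}, after the semigroup has been constructed. The arguments in the Appendix are standard. Our contribution is to combine these ideas in one local estimate and to base the construction on it.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\f\|_\infty=\sup_x|\f(x)|$, $\Sp$ for the unit sphere of $\Rm$ and ${\bf e}_j$ for the standard basis of $\Rm$. The bounded Borel functions form the space $B_b(\Rd;\Rm)$. The open ball of $\Rd$ with centre $0$ and radius $R$ is $U_R$. Once $T>s\in I$ are fixed, we put $Z_R=(s,T]\times U_R$ and $\partial_pZ_R=\overline Z_R\setminus Z_R$. A \emph{solution in $Z_R$} is a function $\vv\in C(\overline Z_R;\Rm)\cap C^{1,2}(Z_R;\Rm)$ with $D_t\vv=\bA\vv$ in $Z_R$. Parabolic H\"older spaces are those of \cite{LSU}. Finally, $\A_0={\rm Tr}(QD^2)$, $\lambda_Q$ is the least eigenvalue of $Q$, and $\Lambda_C=\max_{\eta\in\Sp}\langle C\eta,\eta\rangle$.

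\section{Existence and uniqueness of classical solutions}\label{s2}

The following conditions are in force throughout.

\begin{hyp}\label{h0}
For some $\alpha\in(0,1)$, the entries of $Q$, $B_1,\dots,B_d$ and $C$ are in $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$. The matrix $Q$ is symmetric and positive definite at every point.
\end{hyp}

In \cite{AALT} it is also assumed that $\inf\lambda_Q>0$, which we do not need. We now recall the two alternative sets of assumptions of that paper. In both, $J$ is an arbitrary compact subinterval of $I$. A \emph{Lyapunov function on $J$} for a family of scalar operators is a positive $\varphi\in C^2(\Rd)$, tending to $+\infty$ as $|x|\to+\infty$, for which there are constants $\mu_J,c_J$ such that $\mathcal M\varphi\le\mu_J\varphi+c_J$ in $J\times\Rd$ for all $\mathcal M$ in the family.

\begin{hyp}\label{hA}
There are $\varepsilon>0$ and $\kappa:I\times\Rd\to\R$, with $\kappa\le\kappa_0\in\R$, such that, setting $b_{\eta,j}=\langle B_j\eta,\eta\rangle$,
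\begin{enumerate}[\rm(i)]
\item for all $\eta\in\Sp$, in $I\times\Rd$,
\[
\mathcal K_\eta:=\sum_{i,j=1}^d(Q^{-1})_{ij}\big[b_{\eta,i}b_{\eta,j}-\langle B_i^T\eta,B_j^T\eta\rangle\big]-4\langle C\eta,\eta\rangle+4\varepsilon\kappa\ge0;
\]
\item the family $\A_\eta=\A_0+\langle b_\eta,\nabla\rangle+2\varepsilon\kappa$, $\eta\in\Sp$, has a Lyapunov function on each $J$.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{hB}
One can write $B_i=b_iI_m+\tilde B_i$, with $b_i\in C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$, in such a way that
\begin{enumerate}[\rm(i)]
\item $|(\tilde B_i)_{jk}|\le\xi\lambda_Q^\sigma$ for all $i,j,k$, where $\sigma\in(0,1)$ and $\xi:I\to(0,+\infty)$ is locally bounded;
\item $H_J:=\sup_{J\times\Rd}\big(\Lambda_C+\frac14m^2d\,\xi^2\lambda_Q^{2\sigma-1}\big)$ is finite for each $J$;
\item $\tilde\A=\A_0+\langle b,\nabla\rangle$ has a Lyapunov function on each $J$.
\end{enumerate}
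\end{hyp}

By a \emph{drift} we mean any $\Rd$-valued function $\beta$ of $(t,x,\eta)$, where $\eta\in\Sp$. No regularity is required. To a drift we attach the scalar function and the scalar operator
\begin{gather*}
h_\beta=\langle C\eta,\eta\rangle+\frac14\sum_{i,j=1}^d(Q^{-1})_{ij}\big\langle B_i^T\eta-\beta_i\eta,\;B_j^T\eta-\beta_j\eta\big\rangle,\\
\cL_\beta\psi=\A_0\psi+\langle\beta,\nabla\psi\rangle+2h_\beta\psi .
\end{gather*}
Both depend on $\eta$. We shall work under the following single condition.

\begin{hyp}\label{hL}
For each compact interval $J\subset I$ there are a drift $\beta$, constants $k=k_J\in\R$ and $\mu\ge0$, and a positive $\varphi\in C^2(\Rd)$ tending to $+\infty$ as $|x|\to+\infty$, such that
\[
h_\beta\le k,\qquad \cL_\beta\varphi\le\mu\varphi\qquad\text{in }J\times\Rd\times\Sp .
\]
\end{hyp}

\begin{lemm}\label{unify}
Hypotheses \ref{hA} imply Hypotheses \ref{hL} with $\beta=b_\eta$ and $k_J=\varepsilon\kappa_0$. Hypotheses \ref{hB} imply them with $\beta=b$ and $k_J=H_J$.
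\end{lemm}

\begin{proof}
If $\beta=b_\eta$, the inner product in the sum defining $h_\beta$ equals $\langle B_i^T\eta,B_j^T\eta\rangle-b_{\eta,i}b_{\eta,j}$. Hence $h_\beta=\varepsilon\kappa-\frac14\mathcal K_\eta\le\varepsilon\kappa\le\varepsilon\kappa_0$ and $\cL_\beta\varphi\le\A_\eta\varphi$.

If $\beta=b$, then $h_\beta\le\Lambda_C+(4\lambda_Q)^{-1}\sum_i|\tilde B_i^T\eta|^2\le H_J$, because $|\tilde B_i^T\eta|^2\le m^2\xi^2\lambda_Q^{2\sigma}$. Hence $\cL_\beta\varphi\le\tilde\A\varphi+2H_J\varphi$.

In both cases $\inf\varphi>0$, so the constant $c_J$ is absorbed by taking $\mu$ large.
\end{proof}

\subsection{A comparison principle on balls}

\begin{prop}\label{comp}
Let $\beta$ be a drift with $h_\beta$ bounded from above in $Z_R\times\Sp$. Let $\vv$ be a solution in $Z_R$, and let $0\le\psi\in C(\overline Z_R)\cap C^{1,2}(Z_R)$ satisfy $D_t\psi\ge\cL_\beta\psi$ in $Z_R\times\Sp$. If $|\vv|^2\le\psi$ on $\partial_pZ_R$, then $|\vv|^2\le\psi$ in $\overline Z_R$.
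\end{prop}

\begin{proof}
Let $w=|\vv|^2$. At a point of $Z_R$ where $\vv\ne0$, evaluate $\beta$ and $h_\beta$ at $\eta=\vv/|\vv|$ and put ${\bf y}_j=B_j^T\vv-\beta_j\vv$. The system gives
\[
D_tw-\A_0w-\langle\beta,\nabla w\rangle
=2\langle C\vv,\vv\rangle+2\Big(\sum_j\langle D_j\vv,{\bf y}_j\rangle-\sum_{i,j}Q_{ij}\langle D_i\vv,D_j\vv\rangle\Big).
\]
Apply the inequality $\langle p,q\rangle-\langle Qp,p\rangle\le\frac14\langle Q^{-1}q,q\rangle$, valid for $p,q\in\Rd$, to each of the $m$ components. The right-hand side is then at most $2h_\beta w$, that is, $D_tw\le\cL_\beta w$.

Fix $\nu>2\sup h_\beta$ and suppose that $z=e^{-\nu t}(w-\psi)$ has a positive maximum over $\overline Z_R$. The maximum point lies in $Z_R$, and $\vv\neq0$ there because $\psi\ge0$. At that point $D_tz\ge0$, $\nabla z=0$ and $\A_0z\le0$. With $\eta$ as above,
\[
0\le D_tz\le\cL_\beta z-\nu z\le(2h_\beta-\nu)z<0,
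\]
a contradiction.
\end{proof}

Under Hypotheses \ref{hL}, given $T>s\in I$, take $\beta,k,\mu,\varphi$ for $J=[s,T]$ and set
\[
\gamma=e^{|k|(T-s)},\qquad \omega_R(x)=\bigg(\frac{e^{\mu(T-s)}\varphi(x)}{\min_{\partial U_R}\varphi}\bigg)^{1/2}.
\]
Then $\omega_R\to0$ locally uniformly in $\Rd$ as $R\to+\infty$.

\begin{coro}\label{local}
Assume Hypotheses \ref{hL}. If $\vv$ is a solution in $Z_R$, $|\vv(s,\cdot)|\le a$ in $U_R$ and $|\vv|\le M$ on $[s,T]\times\partial U_R$, then
\begin{equation}\label{key}
|\vv(t,x)|\le e^{k(t-s)}a+M\omega_R(x),\qquad (t,x)\in\overline Z_R .
\end{equation}
\end{coro}

\begin{proof}
Use Proposition \ref{comp} with $\psi=a^2e^{2k(t-s)}+M^2e^{\mu(t-s)}\varphi/\min_{\partial U_R}\varphi$, and take square roots.
\end{proof}

\subsection{The generation theorem}

\begin{thm}\label{main}
Assume Hypotheses \ref{hL}; in particular, it suffices to assume Hypotheses \ref{hA} or Hypotheses \ref{hB}. Let $s\in I$ and $\f\in C_b(\Rd;\Rm)$.
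\begin{enumerate}[\rm(i)]
\item Problem \eqref{cp} has exactly one locally in time bounded classical solution $\uu$. It lies in $C^{1+\alpha/2,2+\alpha}_{\rm loc}((s,+\infty)\times\Rd;\Rm)$ and, for all $T>s$,
\begin{equation}\label{sup}
\|\uu(t,\cdot)\|_\infty\le e^{k_{[s,T]}(t-s)}\|\f\|_\infty,\qquad t\in[s,T].
\end{equation}
Here $k_{[s,T]}=\varepsilon\kappa_0$ under Hypotheses \ref{hA}, and $k_{[s,T]}=H_{[s,T]}$ under Hypotheses \ref{hB}. The formula $\G(t,s)\f=\uu(t,\cdot)$ defines bounded linear operators in $C_b(\Rd;\Rm)$, with $\G(t,r)\G(r,s)=\G(t,s)$ for $t\ge r\ge s$.
\item Under Hypotheses \ref{hB}, $\tilde\A$ generates in the same way an evolution operator $G(t,s)$ in $C_b(\Rd)$, and
\begin{equation}\label{dom}
|\G(t,s)\f|^2\le e^{2H_{[s,T]}(t-s)}G(t,s)|\f|^2\quad\text{in }\Rd,\qquad t\in[s,T].
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(i) If $\uu$ is a locally in time bounded classical solution, apply \eqref{key} with $a=\|\f\|_\infty$ and $M=\sup_{[s,T]\times\Rd}|\uu|$, and let $R\to+\infty$. This proves \eqref{sup}, and hence uniqueness.

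To prove existence, choose $\f_n\in C_c^\infty(U_n;\Rm)$ with $\|\f_n\|_\infty\le\|\f\|_\infty$ and $\f_n\to\f$ locally uniformly. Let $\uu_n$ be the solution of the system in $(s,+\infty)\times U_n$ with initial value $\f_n$ and zero lateral values (Lemma \ref{dir}). Fix $T>s$. By \eqref{key} with $M=0$, we have $|\uu_n|\le\gamma\|\f\|_\infty$ in $\overline Z_n$. For $n,\ell\ge R$, a second application of \eqref{key}, to $\uu_n-\uu_\ell$ in $Z_R$, gives
\[
|\uu_n(t,x)-\uu_\ell(t,x)|\le\gamma\sup_{U_R}|\f_n-\f_\ell|+2\gamma\|\f\|_\infty\,\omega_R(x),\qquad(t,x)\in\overline Z_R .
\]
Let first $n,\ell\to+\infty$ and then $R\to+\infty$. We see that $(\uu_n)$ is uniformly Cauchy on compact subsets of $[s,T]\times\Rd$. Since $T$ is arbitrary, the limit $\uu$ is continuous in $[s,+\infty)\times\Rd$ and bounded in each strip, and $\uu(s,\cdot)=\f$. By Lemma \ref{int}, applied to $\uu_n-\uu_\ell$, the convergence also holds in $C^{1+\alpha/2,2+\alpha}_{\rm loc}((s,+\infty)\times\Rd;\Rm)$. So $\uu$ solves \eqref{cp}. Linearity and the evolution law follow from uniqueness.

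(ii) The operator $\tilde\A$ satisfies Hypotheses \ref{hL} with $m=1$, $\beta=b$ and $k=0$. Thus (i) provides the contractions $G(t,s)$, which by uniqueness are those of \cite{KLL} and preserve constants. They are positive: if $0\le g\le a$, then $|a-G(t,s)g|=|G(t,s)(a-g)|\le a$.

Return to the system, with $\beta=b$, $k=H_{[s,T]}$ and $\mu,\varphi$ given by Lemma \ref{unify}. For $\delta>0$, the nonnegative function
\[
\psi=e^{2k(t-s)}G(t,s)|\f|^2+\delta e^{\mu(t-s)}\varphi
\]
satisfies $D_t\psi\ge\cL_\beta\psi$. Since $\uu$ is bounded in $[s,T]\times\Rd$, we have $|\uu|^2\le\psi$ on $\partial_pZ_R$ for all large $R$. Proposition \ref{comp} gives $|\uu|^2\le\psi$ in $[s,T]\times\Rd$, and \eqref{dom} follows as $\delta\to0$.
\end{proof}

\section{Continuity and representation properties of $\G(t,s)$}\label{s3}

Hypotheses \ref{hL} are assumed in this section.

\begin{prop}\label{cont}
If $(\f_n)$ is bounded in $C_b(\Rd;\Rm)$ and tends to $\f$ locally uniformly, then $\G(\cdot,s)\f_n\to\G(\cdot,s)\f$ locally uniformly in $[s,+\infty)\times\Rd$.
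\end{prop}

\begin{proof}
Let $N=\sup_n\|\f_n-\f\|_\infty$. By \eqref{sup} and \eqref{key},
\[
|\G(\cdot,s)(\f_n-\f)|\le\gamma\sup_{U_R}|\f_n-\f|+\gamma N\omega_R\quad\text{in }\overline Z_R .
\]
Let $n\to+\infty$ and then $R\to+\infty$.
\end{proof}

\begin{thm}\label{kernel}
For $t>s\in I$ and $x\in\Rd$ there are finite signed Borel measures $p_{ij}(t,s,x,dy)$, absolutely continuous with respect to the Lebesgue measure, such that
\begin{equation}\label{rep}
(\G(t,s)\f)_i(x)=\sum_{j=1}^m\int_{\Rd}f_j(y)\,p_{ij}(t,s,x,dy),\qquad\f\in C_b(\Rd;\Rm).
\end{equation}
\end{thm}

\begin{proof}
Fix $t,s,x$, take $T=t$ and write $p_{ij}=p_{ij}(t,s,x,\cdot)$. The Riesz representation theorem and \eqref{sup} give \eqref{rep} for $\f$ vanishing at infinity. Cutting off $\f$ and using Proposition \ref{cont} and dominated convergence, we extend it to $C_b(\Rd;\Rm)$.

We claim that for every $R>|x|$ there is a constant $c_R$, depending also on $t$ and $s$, such that
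\begin{equation}\label{L2}
|(\G(t,s)\g)(x)|\le c_R\|\g\|_{L^2}+\gamma\,\omega_R(x)\|\g\|_\infty,\qquad\g\in C_c^\infty(U_R;\Rm).
\end{equation}
Let $\vv$ be the solution in $Z_R$ with initial value $\g$ and zero lateral values. By \eqref{sup} and \eqref{key} with $a=0$,
\[
|(\G(t,s)\g)(x)-\vv(t,x)|\le\gamma\,\omega_R(x)\|\g\|_\infty .
\]
To estimate $\vv$ we use the drift $\beta=0$, for which $h_0$ has a finite maximum $k_R$ on $\overline Z_R\times\Sp$. Take $\vartheta\in C_c^\infty(\Rd)$ with $0\le\vartheta\le1$ and $\vartheta=1$ in $U_R$. Let $\Gamma$ be the fundamental solution given by (S3) in the Appendix for the matrix $P=\vartheta Q+(1-\vartheta)I_d$. The nonnegative function
\[
\psi(\tau,z)=e^{2k_R(\tau-s)}\int_{\Rd}\Gamma(\tau,z,y)|\g(y)|^2dy
\]
equals $|\g|^2$ at $\tau=s$ and satisfies $D_\tau\psi=\A_0\psi+2k_R\psi\ge\cL_0\psi$ in $Z_R$. Proposition \ref{comp} and the bound on $\Gamma$ yield $|\vv(t,x)|^2\le\psi(t,x)\le c_R^2\|\g\|_{L^2}^2$. This proves \eqref{L2}.

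Let $E$ be a compact set of zero Lebesgue measure, and let $R>|x|$ be such that $E\subset U_R$. Choose $\theta_n\in C_c^\infty(U_R)$, with values in $[0,1]$, converging pointwise to the characteristic function of $E$. Then $\|\theta_n\|_{L^2}\to0$. Taking $\g=\theta_n{\bf e}_j$ in \eqref{L2} and letting $n\to+\infty$, we get $|p_{ij}(E)|\le\gamma\omega_R(x)$. As $R\to+\infty$, this gives $p_{ij}(E)=0$. By the inner regularity of the total variation of $p_{ij}$, the same holds for every Borel set of zero Lebesgue measure.
\end{proof}

For $\f\in B_b(\Rd;\Rm)$ and $t>s$, we define $\G(t,s)\f$ by \eqref{rep}.

\begin{coro}\label{borel}
\begin{enumerate}[\rm(i)]
\item If $\f\in B_b(\Rd;\Rm)$, then $\G(\cdot,s)\f$ is a solution of class $C^{1+\alpha/2,2+\alpha}_{\rm loc}$ of the system in $(s,+\infty)\times\Rd$. Estimate \eqref{sup} and the evolution law remain true. In particular, $\G(t,s)$ is strong Feller for $t>s$.
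\item If $(\f_n)$ is bounded in $B_b(\Rd;\Rm)$ and tends almost everywhere to $\f\in B_b(\Rd;\Rm)$, then $\G(\cdot,s)\f_n\to\G(\cdot,s)\f$ in $C^{1,2}(K;\Rm)$ for every compact cylinder $K\subset(s,+\infty)\times\Rd$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\f_n,\f$ be as in (ii), and suppose that (i) holds for each $\f_n$. By Theorem \ref{kernel} and dominated convergence, $\G(\cdot,s)\f_n\to\G(\cdot,s)\f$ pointwise for $t>s$. By \eqref{sup} and Lemma \ref{int}, the sequence is bounded in $C^{1+\alpha/2,2+\alpha}(K;\Rm)$, hence relatively compact in $C^{1,2}(K;\Rm)$. It therefore converges in the latter space, and its limit is a solution of class $C^{1+\alpha/2,2+\alpha}_{\rm loc}$.

Apply this first to mollifications $\f_n$ of $\f$, for which $\|\f_n\|_\infty\le\|\f\|_\infty$. Estimate \eqref{sup} passes to the limit, and so does the evolution law, by dominated convergence in \eqref{rep}. This proves (i). The first paragraph now applies to any sequence and gives (ii).
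\end{proof}

\section{A sufficient condition for compactness}\label{s4}

\begin{thm}
Assume Hypotheses \ref{hB} and let $J\subset I$ be an interval. If $G(t,s)$ is compact in $C_b(\Rd)$ for all $t>s$ in $J$, then $\G(t,s)$ is compact in $C_b(\Rd;\Rm)$ for all $t>s$ in $J$.
\end{thm}

\begin{proof}
Fix $s<r<t$ in $J$ and a bounded sequence $(\f_n)\subset C_b(\Rd;\Rm)$. By \eqref{sup} and Lemma \ref{int}, the functions $\g_n=\G(r,s)\f_n$ are uniformly bounded and locally equicontinuous. Along a subsequence, they converge locally uniformly to some $\g\in C_b(\Rd;\Rm)$. By Proposition \ref{cont}, $G(t,r)|\g_n-\g|^2\to0$ pointwise, and the convergence is uniform because $G(t,r)$ is compact. By \eqref{dom}, $\G(t,s)\f_n=\G(t,r)\g_n$ tends uniformly to $\G(t,r)\g$.
\end{proof}

As in \cite[Thm.~4.2]{AALT}, any criterion for the compactness of $G(t,s)$, such as the one in \cite{Lu}, thus carries over to the system.

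\appendix

\section{Local results for parabolic systems}

We use three classical theorems on a single equation.

\smallskip
\noindent{\bf (S1)} \emph{The Dirichlet problem} \cite[Ch.~IV, Thm.~5.2]{LSU}. The operator $D_t-\A_0$ is an isomorphism from
\[
X=\{v\in C^{1+\alpha/2,2+\alpha}(\overline Z_R):v=0\text{ on }\partial_pZ_R\}
\]
onto $Y=\{g\in C^{\alpha/2,\alpha}(\overline Z_R):g=0\text{ on }\{s\}\times\partial U_R\}$.

\smallskip
\noindent{\bf (S2)} \emph{The interior Schauder estimate} \cite[Ch.~3, Thm.~5]{Fr}. Let $Z=(t_0,t_0+r^2)\times(x_0+U_r)$, with $r\le1$ and $\overline Z\subset I\times\Rd$. Let $\rho((t,x),(t',x'))=(|t-t'|+|x-x'|^2)^{1/2}$ and $\delta(t,x)=\min\{\sqrt{t-t_0},\,r-|x-x_0|\}$. Put
\[
|g|_{(j)}=\sup_Z\delta^j|g|+\sup_{z\ne z'\in Z}\min\{\delta(z),\delta(z')\}^{j+\alpha}\,\frac{|g(z)-g(z')|}{\rho(z,z')^\alpha}
\]
and $\|v\|_*=|v|_{(0)}+|\nabla v|_{(1)}+|D^2v|_{(2)}+|D_tv|_{(2)}$. Then
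\[
\|v\|_*\le c\Big(\sup_Z|v|+|D_tv-\A_0v|_{(2)}\Big),\qquad v\in C^{1+\alpha/2,2+\alpha}(\overline Z),
\]
where $c$ depends only on $d$, $\alpha$, a positive lower bound for $\lambda_Q$ in $Z$ and an upper bound for the norms $|Q_{ij}|_{(0)}$.

\smallskip
\noindent{\bf (S3)} \emph{The fundamental solution} \cite[Ch.~1, \S\S6--7, and Ch.~2, \S4]{Fr}. Let $P$ be a symmetric, uniformly positive definite matrix with bounded entries in $C^{\alpha/2,\alpha}([s,T]\times\Rd)$. There is a kernel with $0\le\Gamma(t,x,y)\le c(t-s)^{-d/2}$ such that, for $g\in C_c(\Rd)$, the function $v=\int\Gamma(\cdot,\cdot,y)g(y)\,dy$ is a $C^{1,2}$ solution of $D_tv={\rm Tr}(PD^2v)$ in $(s,T]\times\Rd$. It extends continuously to $t=s$ with value $g$.

\smallskip
Write $\bA=\A_0+\bm{\mathcal B}$, where $\A_0$ acts componentwise and $\bm{\mathcal B}\vv=\sum_jB_jD_j\vv+C\vv$. The next two lemmas require only Hypotheses \ref{h0}.

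\begin{lemm}\label{dir}
Let $\g\in C_c^\infty(U_R;\Rm)$. For every $T>s$ there is exactly one solution $\vv$ in $Z_R$ with $\vv(s,\cdot)=\g$ and $\vv=0$ on $[s,T]\times\partial U_R$. It belongs to $C^{1+\alpha/2,2+\alpha}(\overline Z_R;\Rm)$. The solutions for different $T$ define a solution for all $t>s$.
\end{lemm}

\begin{proof}
Uniqueness, and with it the last assertion, follows from Proposition \ref{comp} with $\beta=0$ and $\psi=0$.

On a bounded subset of $X$, the functions $v$ and $\nabla v$ are uniformly bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$. They also vanish at $t=s$. Since $\alpha<1$, it follows that $\bm{\mathcal B}:X^m\to Y^m$ is compact. By (S1), $D_t-\bA:X^m\to Y^m$ is Fredholm of index zero. It is injective by uniqueness, hence onto. As $\bA\g\in Y^m$, there is ${\bf w}\in X^m$ with $(D_t-\bA){\bf w}=\bA\g$, and we take $\vv=\g+{\bf w}$.
\end{proof}

\begin{lemm}\label{int}
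Let $\Omega\subset I\times\Rd$ be open and let $K\subset\Omega$ be a compact cylinder. There is a constant $c$ such that
\[
\|\vv\|_{C^{1+\alpha/2,2+\alpha}(K;\Rm)}\le c\sup_\Omega|\vv|
\]
for every $\vv\in C^{1+\alpha/2,2+\alpha}_{\rm loc}(\Omega;\Rm)$ with $D_t\vv=\bA\vv$.
\end{lemm}

\begin{proof}
Fix a compact neighbourhood $K'\subset\Omega$ of $K$, and let $Z\subset K'$ be a cylinder as in (S2). Since $\delta\le r\le1$, we have $|g|_{(j+1)}\le r|g|_{(j)}$; moreover $|ag|_{(2)}\le|a|_{(0)}|g|_{(2)}$. Thus $|\bm{\mathcal B}\vv|_{(2)}\le cr\|\vv\|_*$. Applying (S2) to each component, we obtain
\[
\|\vv\|_*\le c\sup_Z|\vv|+cr\|\vv\|_*,
\]
with $c$ depending on $K'$ but not on $Z$ or $\vv$. The norm $\|\vv\|_*$ is finite, so the last term is absorbed when $cr\le\frac12$. Finitely many such cylinders cover $K$, and $\|\cdot\|_*$ controls the $C^{1+\alpha/2,2+\alpha}$ norm on compact subcylinders of $Z$.
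\end{proof}

\begin{thebibliography}{99}

\bibitem{AAL} D. Addona, L. Angiuli, L. Lorenzi, \emph{On invariant measures associated with weakly coupled systems of Kolmogorov equations}, Adv. Differential Equations {\bf 24} (2019), 137--184; arXiv:1705.03784.

\bibitem{AALT} D. Addona, L. Angiuli, L. Lorenzi, G. Tessitore, \emph{On coupled systems of Kolmogorov equations with applications to stochastic differential games}, ESAIM Control Optim. Calc. Var. {\bf 23} (2017), 937--976. Statement numbers refer to arXiv:1506.04845.

\bibitem{AL} L. Angiuli, L. Lorenzi, \emph{On coupled systems of PDEs with unbounded coefficients}, arXiv:1810.04097.

\bibitem{ALP} L. Angiuli, L. Lorenzi, D. Pallara, \emph{$L^p$-estimates for parabolic systems with unbounded coefficients coupled at zero and first order}, arXiv:1505.04893.

\bibitem{DL} S. Delmonte, L. Lorenzi, \emph{On a class of weakly coupled systems of elliptic operators with unbounded coefficients}, Milan J. Math. {\bf 79} (2011), 689--727.

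\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{KM} G. Kresin, V. Maz'ya, \emph{Maximum Principles and Sharp Constants for Solutions of Elliptic and Parabolic Systems}, Math. Surveys Monogr. 183, Amer. Math. Soc., 2012.

\bibitem{KLL} M. Kunze, L. Lorenzi, A. Lunardi, \emph{Nonautonomous Kolmogorov parabolic equations with unbounded coefficients}, Trans. Amer. Math. Soc. {\bf 362} (2010), 169--198.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{Lu} A. Lunardi, \emph{Compactness and asymptotic behavior in nonautonomous linear parabolic equations with unbounded coefficients in $\Rd$}, in: Parabolic Problems, Progr. Nonlinear Differential Equations Appl. 80, Birkh\"auser, 2011.

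\bibitem{MPW} G. Metafune, D. Pallara, M. Wacker, \emph{Feller semigroups on $\R^N$}, Semigroup Forum {\bf 65} (2002), 159--205.

\end{thebibliography}

\end{document}
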